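\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{openProblem}[theorem]{Open Problem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\claim}[1]{\medskip\noindent{\bf Claim #1:}}
\newcommand{\claimproof}[1]{\medskip\noindent{\bf Proof of Claim #1:}}
\newcommand{\claimend}{\hfill$\diamond$\medskip}

\begin{document}

\title{Tight Bounds on Increasing Paths in Infinite Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the edge density that forces an infinite increasing path in a graph on the positive integers, a problem going back to Czipszer, Erd\H{o}s and Hajnal (1962). Such a path exists if, for some $\eps>0$ and all large $n$, the first $n$ vertices span at least $\frac38n^2-(\frac1{32}-\eps)n^2/\log^2n$ edges. The constants $\frac38$ and $\frac1{32}$ are both best possible. We also show that the path Tur\'an number for increasing paths with $k$ edges is $\frac38-(\frac12+o(1))(\frac{\pi}{2k})^{2/3}$. This improves the lower bound $\frac14+\frac1{200}$ of Dudek and R\"odl (Electron J Combin 15 (2008)) and shows that the upper bound $\frac13$ stated by them does not hold.
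\end{abstract}

\section{Introduction}\label{sec:intro}

Let $G$ be a graph with vertex set $\N=\{1,2,\dots\}$, let $G_n$ be its subgraph induced by $[n]=\{1,\dots,n\}$, and let $e(G_n)$ be the number of edges of $G_n$. An {\em increasing path} $I_k$ is a path $v_0v_1\dots v_k$ with $v_0<v_1<\dots<v_k$. An {\em infinite increasing path} $I_\infty$ is defined in the same way. For $k\in\N\cup\{\infty\}$, the {\em path Tur\'an number} is
\[
p(k)=\sup\Big\{\liminf_{n\to\infty}\frac{e(G_n)}{n^2}:\ G\text{ is $I_k$-free}\Big\}.
\]

The study of these numbers was begun by Czipszer, Erd\H{o}s and Hajnal \cite{CEH}. They proved that $p(k)\ge\frac14(1-\frac1k)$, with equality for $k=2,3$, and Erd\H{o}s conjectured that equality holds for every finite $k$ (see \cite{PT}). For infinite paths they showed that $\frac14<p(\infty)<\frac12$. Dudek and R\"odl \cite{DR} disproved the conjecture for $k=16$ and for $k\ge162$, where they obtained $p(k)>\frac14+\frac1{200}$. Peng and Timmons \cite{PT} disproved it for $4\le k\le15$. We know of no better lower bound for large $k$, and of no determination of $p(\infty)$ or of $\lim_{k\to\infty}p(k)$. We prove that both are equal to $\frac38$.

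This conflicts with the bound $p(k)\le\frac13$ for all finite $k$, which is stated in \cite{DR}. For that reason we give a short separate proof that $p(k)>\frac13$ for $k\ge1153$ (Proposition~\ref{prop:simple}). We have not identified the step at which the argument for $\frac13$ fails.

Our method comes from the work of Ai, Gerke, Gutin, Yeo and Zhou \cite{AGGYZ} on directed cuts ({\em dicuts}) in acyclic digraphs with bounded path length. In \cite[Section 4]{AGGYZ} the layers of such a digraph are grouped into blocks, and each block is split at random with a bias that drifts slowly and monotonically past $\frac12$. A gain of order $\delta$ is obtained from about $\delta^{-1/2}$ blocks of about $\delta^{-1}$ layers each, which gives the exponent $2/3$. We also use the following identity from \cite[Section 2]{AGGYZ}. If $(Y,X)$ is a vertex partition of a digraph with arc weights $w$, and $r(v)$ is the out-weight of $v$ minus its in-weight, then
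\begin{equation}\label{eq:dicut}
2w(Y,X)=\big(w(Y,X)+w(X,Y)\big)+\sum_{v\in Y}r(v).
\end{equation}

In our setting the dicut consists of non-edges. Give every vertex a height, and join $a<b$ if $a$ is higher than $b$. Suppose that the heights form two interleaved decreasing sequences, one lying above the other and occupying a proportion $x$ of the vertices. The non-edges are then the pairs going from the lower sequence to a later vertex of the upper one, and they make up a proportion $x(1-x)\le\frac14$ of all pairs. A decreasing sequence must run out of heights. However, if the bias $x$ drifts slowly from $0$ to $1$, then the lower sequence is retired and a new one can be started on top. We repeat this drift forever on a logarithmic scale. For the upper bounds we show, using \eqref{eq:dicut}, that such a drift past $\frac12$ cannot be avoided, and we compute its cost.

\paragraph{Paper overview}
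Section~\ref{sec:general} translates the problem into one about height functions, derives a differential inequality from \eqref{eq:dicut}, and gives our general construction.

In Section~\ref{sec:infinite} we consider infinite paths. We prove that the threshold for containing $I_\infty$ is
\[
e(G_n)=\frac38n^2-\Big(\frac1{32}+o(1)\Big)\frac{n^2}{\log^2n}
\]
(Theorems~\ref{thm:infupper} and~\ref{thm:inflower}). In particular, $p(\infty)=\frac38$. The term $n^2/(32\log^2n)$ also appears, with the opposite sign, in the threshold for $I_2$ found in \cite{CEH}.

In Section~\ref{sec:finite} we consider paths of bounded length and prove that
\[
p(k)=\frac38-\Big(\frac12+o(1)\Big)\Big(\frac{\pi}{2k}\Big)^{2/3}\qquad\text{as }k\to\infty
\]
(Theorems~\ref{thm:finlower} and~\ref{thm:finupper}). Finally, we show in the Appendix that $p(17)\ge\frac14$. Together with the lower bounds of \cite{DR,PT}, this shows that Erd\H{o}s's formula fails for every $k\ge4$, as Peng and Timmons expected.

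\paragraph{Additional Terminology and Notation}
Logarithms are natural, and $|S|$ is the Lebesgue measure of $S$. A {\em height function} is a map $h$ from $\N$ to a well-ordered set. The graph $G(h)$ has an edge $ab$, where $a<b$, exactly when $h(a)>h(b)$. This graph is $I_\infty$-free, and it is $I_k$-free if $h$ takes at most $k$ values.

We extend $h$ to the positive reals by $h(s)=h(\lceil s\rceil)$. A pair of reals $r<s$ is {\em bad} if $h(r)\le h(s)$, and $N_h(t)$ is the area of the set of bad pairs with $s\le t$. A measurable set $X\subseteq(0,\infty)$ is an {\em upper set} if $h(r)\le h(s)$ whenever $r\notin X$ and $s\in X$. We write $Y$ for the complement of $X$. Throughout, $u=\log t$, and a prime denotes differentiation with respect to $u$.

\section{Bounds for Arbitrary Height Functions}\label{sec:general}

We first collect the basic tools and use them to show that $p(k)$ exceeds $\frac13$ for large $k$. We then describe a construction in which the speed of the drift is controlled by a differential equation.

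\subsection{Basic Bounds}

Part (a) of the next lemma is the reformulation in terms of sequences used in \cite{DR,PT}.

\begin{lemma}\label{lem:height}
Let $G$ be a graph on $\N$.
\begin{description}
\item[(a)] If $G$ is $I_k$-free, where $k$ is finite, then $G\subseteq G(h)$ for some $h:\N\to[k]$.
\item[(b)] If $G$ is $I_\infty$-free, then $G\subseteq G(h)$ for some injective height function $h$.
\item[(c)] If $G\subseteq G(h)$, then $N_h(t)\le t^2/2-e(G_{\lfloor t\rfloor})$ for all $t\ge1$.
\end{description}
\end{lemma}
\begin{proof}
For (a), let $h(v)$ be the number of vertices of a longest increasing path starting at $v$. For (b), the absence of $I_\infty$ allows us to define ordinals by the well-founded recursion $\rho(a)=\sup\{\rho(b)+1:\ b>a,\ ab\in E(G)\}$. Take $h(v)=(\rho(v),v)$, ordered lexicographically. For (c), every edge $ab$ with $a<b\le t$ gives a unit square $(a-1,a]\times(b-1,b]$ of pairs that are not bad.
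\end{proof}

Let $X$ be an upper set and put $X(t)=|X\cap(0,t]|$. We define the {\em bias} $y$, the {\em averaged bias} $z$ and their difference $g$ by
\[
y(u)=\frac{X(t)}{t}-\frac12,\qquad z(u)=\frac2{t^2}\int_0^tX(s)\,ds-\frac12,\qquad g=y-z .
\]
For $S\in\{X,Y\}$, let $\nu_S(u)$ be $2/t^2$ times the area of the set of bad pairs with both points in $S\cap(0,t]$.

\begin{lemma}\label{lem:ode}
Let $X$ be an upper set for a height function $h$.
\begin{description}
\item[(a)] We have $|y|,|z|\le\frac12$. The function $y$ is $1$-Lipschitz, with $y'=\mathbf 1_X(e^u)-\frac12-y$ almost everywhere. The function $z$ is continuously differentiable, with $z'=2g$.
\item[(b)] If $N_h(t)\le(\frac14+\delta)t^2/2$, then at $u=\log t$ we have
\begin{equation}\label{eq:main}
g+\nu_X+\nu_Y\le\delta+y^2 .
\end{equation}
\item[(c)] If moreover $\sigma=z+\delta$ satisfies $|\sigma|\le\frac18$, then $g\le\delta+\sigma^2+O(|\sigma|^3)$, where the implied constant is absolute.
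\end{description}
\end{lemma}
\begin{proof}
Part (a) follows from $0\le X(s)\le s$ and differentiation.

For (b), let $C$ be the area of the set of pairs $r<s\le t$ with $r\in Y$ and $s\in X$. Integrating by parts,
\[
C=\int_0^t\mathbf 1_X(s)\big(s-X(s)\big)\,ds=tX(t)-\int_0^tX(s)\,ds-\frac{X(t)^2}2 .
\]
Hence $2C/t^2=(\frac14-y^2)+g$. This is \eqref{eq:dicut} for the transitive tournament on $(0,t]$. All pairs counted by $C$ are bad, and none of them is counted by $\nu_X$ or $\nu_Y$. Thus $\frac14-y^2+g+\nu_X+\nu_Y\le\frac14+\delta$.

For (c), inequality \eqref{eq:main} gives $y-y^2\le\sigma$. Since $y-y^2$ is increasing for $y\le\frac12$, we get $y\le\frac12(1-\sqrt{1-4\sigma})=\sigma+\sigma^2+O(|\sigma|^3)$. Now subtract $z$.
\end{proof}

Our constructions are random. A {\em scheme} $\mu$ assigns to every real $s>0$, in a measurable way, a probability distribution $\mu_s$ on the positive integers. Put
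\[
N_\mu(t)=\iint_{0<r<s\le t}\mathbb P(H_r\le H_s)\,dr\,ds,
\]
where $H_r$ and $H_s$ are independent and have distributions $\mu_r$ and $\mu_s$.

\begin{lemma}\label{lem:round}
For every scheme $\mu$ there is a height function $h$, using only heights that occur in $\mu$, such that $G=G(h)$ satisfies $e(G_n)\ge n^2/2-N_\mu(n)-O(n^{5/3})$.
\end{lemma}
\begin{proof}
Independently for each $v\in\N$, choose $s$ uniformly in $(v-1,v]$ and then choose $h(v)$ according to $\mu_s$. Then $\mathbb E\,e(G_n)\ge\binom n2-N_\mu(n)$. Changing one height changes $e(G_n)$ by at most $n$. So, by McDiarmid's inequality \cite{McD}, the probability that $e(G_n)<\mathbb E\,e(G_n)-n^{5/3}$ is at most $\exp(-2n^{10/3}/n^3)$. These probabilities are summable, so almost surely this happens for only finitely many $n$.
\end{proof}

A bias drifting at constant speed already gives the right limit. As in \cite{DR,PT}, the blocks grow geometrically.

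\begin{proposition}\label{prop:simple}
For every integer $L\ge2$ we have $p(2L-1)\ge\frac38-\frac1{\sqrt L}$. In particular, $p(k)>\frac13$ for all $k\ge1153$.
\end{proposition}
\begin{proof}
Let $\theta=1/\sqrt L$. For $i\in\mathbb Z$, let block $i$ be the interval $\big((1-\theta)^{-i},(1-\theta)^{-i-1}\big]$. For $s$ in block $i$, choose $U_s$ uniformly from $\{0,\dots,L-1\}$ and put
\[
J_s=\lfloor(i+U_s)/L\rfloor,\qquad H_s=L+LJ_s-i .
\]
Then $1\le H_s\le2L-1$.

Fix $s$ in block $i$, choose $r$ uniformly in $(0,s)$, and let $i-m$ be the block of $r$. We have $\mathbb P(m=0)\le\theta$. Also $\mathbb P(m\ge j)\le(1-\theta)^{j-1}$ for $j\ge1$, so $\mathbb E\,m\le1/\theta$. Let $J^*=\lfloor(i+U_r)/L\rfloor$. Given $m$, the probability that $J^*\ne J_r$ is at most $m/L$. The variables $J^*$ and $J_s$ are independent, have the same distribution and take at most two values, so $\mathbb P(J^*<J_s)\le\frac14$.

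If $m\ge1$ and $J_r=J^*\ge J_s$, then $H_r>H_s$. Therefore
\[
\mathbb P(H_r\le H_s)\le\theta+\frac1{\theta L}+\frac14=\frac14+\frac2{\sqrt L}.
\]
Hence $N_\mu(t)\le(\frac18+\frac1{\sqrt L})t^2$, and Lemma~\ref{lem:round} gives the bound. For the last statement take $L=577>24^2$ and note that $p$ is non-decreasing.
\end{proof}

\subsection{Bounds from a Drifting Bias}

The drift needs to be slow only while the bias is close to $\frac12$. Fix $0<\alpha<1$ and $0<\kappa<(1-\alpha)/4$. Fix also a continuously differentiable function $\delta:[u_1,\infty)\to(0,\infty)$ with $-(1-\alpha)\delta\le\delta'\le0$.

We divide $[u_1,\infty)$ into {\em phases}. Phase $j$ starts at $u_j$, and in it $x$ is the solution of
\begin{equation}\label{eq:drift}
x(u_j)=0,\qquad x'=\min\Big\{\frac{\alpha Q}{1-x},\,1-x\Big\},\qquad\text{where } y=x-\tfrac12,\quad Q=y^2+\delta .
\end{equation}
The phase ends at the time $u_{j+1}$ at which $x$ reaches $1-\kappa$. Since $x'\le1$, every phase has length at least $1-\kappa$. Put
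\[
\xi=x+x'\in[0,1],\qquad q=\xi^2+(1-\xi)^2 .
\]
A partition of a phase into finitely many intervals, called {\em blocks}, is {\em fine} if on every block
\begin{equation}\label{eq:fine}
(e^\eta-1)\,q\le2(1-\alpha-4\kappa)\,Q,
\end{equation}
where $\eta$ is the length of the block. Every phase of finite length has a fine partition, because $q\le1$ and $Q$ is bounded away from zero on it.

\begin{lemma}\label{lem:drift}
Suppose that every phase has finite length, and that phase $j$ has a fine partition into $m_j$ blocks. Then there is an $I_\infty$-free graph $G$ with
\[
e(G_n)\ge\frac38n^2-\int_{e^{u_1}}^ns\,\delta(\log s)\,ds-O(n^{5/3}).
\]
If $m_j=m$ for all $j$, then $G$ can be chosen to be $I_{2m}$-free.
\end{lemma}
\begin{proof}
We say that $s$ lies in a phase or block if $\log s$ does, and we evaluate $x,y,\xi,q,Q$ and $\delta$ at $\log s$. Define a scheme $\mu$ as follows. A point $s$ in the $i$th block of phase $j$ is {\em high} with probability $\xi$, and then has height $m_{j+1}+m_j-i+1$. Otherwise it is {\em low} and has height $m_j-i+1$. The points before phase $1$ have height $m_1+1$ and count as high points of phase $0$. If $m_j=m$ for all $j$, then all heights lie in $[2m]$.

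The high points of phase $j-1$ are higher than all low points of phase $j$. Hence a bad pair $r<s$ with $s$ in phase $j\ge1$ is of one of the following types:
\begin{description}
\item[(i)] $s$ is high and $r$ is not a high point of phase $j$;
\item[(ii)] $s$ is low, and $r$ lies before phase $j$ and is not a high point of phase $j-1$;
\item[(iii)] $r$ and $s$ lie in the same block and are both high or both low.
\end{description}

Fix $s=e^u$ in phase $j$. As $(xe^u)'=\xi e^u$, the probability that $r$ is a high point of phase $j$, integrated over $r<s$, is $xs$. So the contribution of type (i) to $\int_0^s\mathbb P(H_r\le H_s)\,dr$ is
\[
s\,\xi(1-x)=s\big(x(1-x)+x'(1-x)\big)\le s\big(\tfrac14-y^2+\alpha Q\big).
\]

Since phase $j-1$ ends with $x=1-\kappa$ (for $j\ge2$), type (ii) contributes at most $\kappa e^{u_j}$. If $y<0$, then $2|y|\le1-x$ and so $2yx'\ge-\alpha Q$. The last inequality is trivial if $y\ge0$. Hence $Q'=2yx'+\delta'\ge-Q$. As $Q(u_j)\ge\frac14$, it follows that $Q(u)\ge\frac14e^{u_j-u}$. Thus type (ii) contributes at most $4\kappa sQ$.

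For type (iii), consider a block consisting of the points between $a$ and $ae^\eta$, and let $a\le t\le ae^\eta$. By the Cauchy--Schwarz inequality and \eqref{eq:fine}, the pairs of type (iii) in $(a,t]$ contribute to $N_\mu(t)$ at most
\begin{align*}
\frac12\Big(\int_a^t\xi\,ds\Big)^2+\frac12\Big(\int_a^t(1-\xi)\,ds\Big)^2
&\le\frac{t-a}2\int_a^tq\,ds\\
&\le\frac{e^\eta-1}2\int_a^tsq\,ds\le(1-\alpha-4\kappa)\int_a^tsQ\,ds .
\end{align*}

Adding the three types and using $Q-y^2=\delta$, we obtain
\[
N_\mu(t)\le O(1)+\int_{e^{u_1}}^ts\big(\tfrac14+\delta\big)\,ds .
\]
Now apply Lemma~\ref{lem:round}.
\end{proof}

\section{Graphs with No Infinite Increasing Path}\label{sec:infinite}

For a small bias, Lemma~\ref{lem:ode} says roughly that $z'\le2z^2+2\delta$. When $\delta=c/u^2$, the corresponding equation has a solution defined for all large $u$ exactly if $c\le\frac1{16}$. This is a form of Kneser's oscillation criterion \cite{Kneser}, and it explains the constant $\frac1{32}$ below. The proofs do not use the criterion.

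\begin{theorem}\label{thm:infupper}
Let $\eps>0$ and let $G$ be a graph on $\N$ such that, for all large $n$,
\[
e(G_n)\ge\frac38n^2-\Big(\frac1{32}-\eps\Big)\frac{n^2}{\log^2n}.
\]
Then $G$ contains an infinite increasing path.
\end{theorem}
\begin{proof}
We may assume that $\eps<\frac1{32}$. Suppose that $G$ is $I_\infty$-free, and let $h$ be the injective height function of Lemma~\ref{lem:height}(b). By Lemma~\ref{lem:height}(c), for all large $t$,
\[
N_h(t)\le\Big(\frac14+\delta\Big)\frac{t^2}2,\qquad\text{where }\delta=\Big(\frac1{16}-\eps\Big)u^{-2}.
\]
For $v\in\N$, let $z_v$ be the averaged bias of the upper set $X_v=\{s:\ h(s)>h(v)\}$, and put $f_v(u)=z_v(u)+\frac1{4u}$.

\claim{A} There is $u_0\ge1$, independent of $v$, such that $f_v'(u)<0$ whenever $u\ge u_0$ and $|f_v(u)|\le u^{-2}$.

\claimproof{A} We have $\sigma=z_v+\delta=-\frac1{4u}+O(u^{-2})$. By Lemma~\ref{lem:ode}(a) and (c),
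\[
f_v'\le2\delta+2\sigma^2+O(u^{-3})-\frac1{4u^2}=-\frac{2\eps}{u^2}+O(u^{-3}),
\]
and the implied constants do not depend on $v$.\claimend

Let $W$ be the set of all $v$ such that $f_v(u)\le0$ for some $u\ge u_0$.

\claim{B} If $v\in W$, then $f_v(u)<-u^{-2}$ for arbitrarily large $u$.

\claimproof{B} By Claim~A, $f_v'<0$ at every zero of $f_v$ in $[u_0,\infty)$. Hence $f_v\le0$ from some point on. If the claim is false, then $-u^{-2}\le f_v(u)\le0$ for all large $u$. By Claim~A again, $f_v$ is then eventually strictly decreasing. But a strictly decreasing non-positive function cannot tend to $0$.\claimend

If $v$ is the highest vertex in $[\lceil e^{u_0}\rceil]$, then $z_v(u_0)=-\frac12$. So $W$ is not empty. Since the heights are well-ordered, $W$ has a lowest vertex $v$. By Claim~B we can choose $u\ge u_0$ such that $f_v(u)<-u^{-2}$ and $t=e^u>4u^2$.

Some vertex in $[\lceil t\rceil]$ is lower than $v$. Otherwise $X_v(s)\ge s-1$ for all $s\le t$, and so $z_v(u)\ge\frac12-\frac2t>0$, contrary to $f_v(u)<0$. Let $b$ be the highest vertex in $[\lceil t\rceil]$ that is lower than $v$. As $h$ is injective, $X_b\cap(0,t]\subseteq X_v\cup(v-1,v]$. Therefore
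\[
f_b(u)\le f_v(u)+\frac2t<0 .
\]
Thus $b\in W$, which contradicts the choice of $v$.
\end{proof}

\begin{theorem}\label{thm:inflower}
For every $\eps>0$ there is a graph $G$ on $\N$ with no infinite increasing path such that, for all large $n$,
\[
e(G_n)\ge\frac38n^2-\Big(\frac1{32}+\eps\Big)\frac{n^2}{\log^2n}.
\]
\end{theorem}
\begin{proof}
Let $c=\frac1{16}+\eps$. Since $16c>1$, there are $0<\alpha<1$ and $0<\beta<2\alpha$ with $4\beta^2c>1$. Put $\kappa=(1-\alpha)/8$, $u_1=2/(1-\alpha)$ and $\delta(u)=c/u^2$. Then $-(1-\alpha)\delta\le\delta'\le0$ on $[u_1,\infty)$.

Suppose that some phase never ends. Then $x$ increases strictly to a limit that is at most $1-\kappa$. This limit is $\frac12$, since otherwise $x'$ would eventually be bounded away from zero. So $y<0$ throughout the phase, and \eqref{eq:drift} gives $y'\ge\beta(y^2+c/u^2)$ for all large $u$. The function $\varphi=uy$ then satisfies
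\[
u\varphi'\ge\varphi+\beta\varphi^2+\beta c\ge\beta c-\frac1{4\beta}>0 .
\]
Hence $\varphi\to\infty$, contrary to $y<0$.

So every phase has finite length and Lemma~\ref{lem:drift} applies. The integral in that lemma is $(\frac c2+o(1))n^2/\log^2n$, and $\frac c2<\frac1{32}+\eps$.
\end{proof}

The two theorems give the following.

\begin{corollary}
We have $p(\infty)=\frac38$.
\end{corollary}

\section{Graphs with Increasing Paths of Bounded Length}\label{sec:finite}

We now determine the rate at which $p(k)$ tends to $\frac38$. Suppose that we aim for $e(G_n)\ge(\frac38-\frac\delta2)n^2$. At bias $y$ there is a slack of $y^2+\delta$, which has to pay both for the drift and for the pairs of equal height. It is best to share the slack equally between the two. One passage through $y=0$ then uses
\begin{equation}\label{eq:int}
\int_{-\infty}^\infty\frac{dy}{(y^2+\delta)^2}=\frac{\pi}{2\delta^{3/2}}
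\end{equation}
heights. We first show that this number suffices, and then that it is necessary.

\begin{theorem}\label{thm:finlower}
As $k\to\infty$, we have $p(k)\ge\frac38-(\frac12+o(1))(\frac\pi{2k})^{2/3}$.
\end{theorem}
\begin{proof}
We apply Lemma~\ref{lem:drift} with $\alpha=\frac12$, a small $\kappa>0$, $u_1=0$ and a constant $\delta\in(0,\kappa^2]$. In this proof all implied constants are absolute. The phases have finite length, since $x'\ge\delta/2$, and they are translates of one another. Condition \eqref{eq:fine} reads $(e^\eta-1)q\le(1-8\kappa)Q$.

The part of a phase where $|y|\ge\kappa$ consists of two intervals, on which $Q\ge\kappa^2$ and $x'\ge\kappa^2/2$. Their total length is therefore at most $2/\kappa^2$. We cut them into $O(\kappa^{-4})$ blocks of length at most $\kappa^2/2$, and these satisfy \eqref{eq:fine}.

On the interval where $|y|\le\kappa$ we have
\[
Q\le2\kappa^2,\qquad y'=\frac Q{1-2y},\qquad q=\frac12+2(y+y')^2=\frac12+O(\kappa^2),\qquad Q'=O(\kappa)Q .
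\]
Cut this interval from left to right, giving a block that starts at $v$ the length $\eta=2(1-9\kappa)Q(v)$. The last block may be shorter. On a block starting at $v$ we have $Q=(1+O(\kappa^3))Q(v)$, and so
\[
(e^\eta-1)q\le(1+O(\kappa^2))(1-9\kappa)Q\le(1-8\kappa)Q .
\]
Thus the partition is fine. The integral of $1/Q$ over each of these blocks, apart from the last, is $2+O(\kappa)$. Over the whole interval, by \eqref{eq:int}, it is
\[
\int_{-\kappa}^\kappa\frac{(1-2y)\,dy}{(y^2+\delta)^2}\le\frac\pi{2\delta^{3/2}} .
\]
So the number $m$ of blocks in a phase satisfies
\[
2m\le(1+O(\kappa))\frac\pi{2\delta^{3/2}}+O(\kappa^{-4}).
\]

Given $\eps>0$, put $\delta=(1+\eps)(\frac\pi{2k})^{2/3}$. If $\kappa$ is small in terms of $\eps$, and $k$ is large in terms of both, then $\delta\le\kappa^2$ and $2m\le k$. Lemma~\ref{lem:drift} now gives $p(k)\ge\frac38-\frac\delta2$.
\end{proof}

\begin{theorem}\label{thm:finupper}
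As $k\to\infty$, we have $p(k)\le\frac38-(\frac12-o(1))(\frac\pi{2k})^{2/3}$.
\end{theorem}
\begin{proof}
Let $\delta>0$ and suppose that $p(k)>\frac38-\frac\delta2$. By Lemma~\ref{lem:height}, there are $h:\N\to[k]$ and $u_*$ such that $N_h(e^u)\le(\frac14+\delta)e^{2u}/2$ for all $u\ge u_*$. Hence \eqref{eq:main} holds on $[u_*,\infty)$ for every upper set. We will bound $k$ from below.

Fix an integer $M\ge3$, let $\delta$ be small in terms of $M$, and put
\[
\omega=M\sqrt\delta,\qquad\Delta=\sqrt\delta/M .
\]
From now on, implied constants depend only on $M$. We write $o(1)$ for a quantity whose absolute value is bounded by a function of $M$ and $\delta$ that tends to $0$ with $\delta$. By Lemma~\ref{lem:ode}(c), every upper set satisfies
\begin{equation}\label{eq:slow}
z'=2g\le O(\delta)\qquad\text{whenever }u\ge u_*\text{ and }|z(u)|\le2\omega .
\end{equation}

We identify each point $s$ with $\log s$. Thus $h$, $X$ and $Y$ now live on the $u$-axis, and measures are taken on that axis. In these coordinates
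\begin{equation}\label{eq:nu}
\nu_S(u)=2\iint e^{a+b-2u}\,da\,db,
\end{equation}
where the integral is over the bad pairs $a<b\le u$ with $a,b\in S$. Call a compact interval $J\subseteq[u_*,\infty)$ {\em balanced} for an upper set $X$ if $|J|\ge1$ and $|z|\le2\omega$ on $J$.

\claim{A} On a balanced interval, each of $g$, $y$, $\nu_X$ and $\nu_Y$ is $o(1)$.

\claimproof{A} By Lemma~\ref{lem:ode}(a), $|g|\le1$ and $g$ is $3$-Lipschitz. Suppose that $|g|=\lambda>0$ at some point of the balanced interval $J$. Then $J$ has a subinterval of length $\lambda/6$ on which $g$ has constant sign and $|g|\ge\lambda/2$. On this subinterval $z$ changes by at least $\lambda^2/6$, so $\lambda^2\le24\omega$. Hence $g=o(1)$ and $y=z+g=o(1)$. The bounds for $\nu_X$ and $\nu_Y$ follow from \eqref{eq:main}.\claimend

\claim{B} Let $J$ be balanced for $X$. Then $|J|\le k+1$. Moreover, there are at most $k+1$ disjoint subsets of $J$, called {\em classes}, with the following properties.
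\begin{description}
\item[(i)] Each class lies in $X$ or in $Y$, has constant height, and has diameter at most $2/M$.
\item[(ii)] If an interval $I\subseteq J$ is at distance at least $1$ from both ends of $J$, then the classes cover a subset of $I$ of measure at least $(1-o(1))|I|-2$.
\end{description}

\claimproof{B} Cut $J$ from the left into cells $C_1,\dots,C_n$ of length $1/M$, leaving a remainder shorter than $1/M$. Let $S\in\{X,Y\}$. Integrating the formula for $y'$ in Lemma~\ref{lem:ode}(a) and using Claim~A, we get $|S\cap C_i|=\frac1{2M}+o(1)$. By Claim~A and \eqref{eq:nu} at the right end of $C_{i+1}$,
\begin{equation}\label{eq:few}
\text{the bad pairs in }(S\cap C_i)\times(S\cap C_{i+1})\text{ have measure }o(1).
\end{equation}
Let $h_i\in[k]$ be a median of $h$ on $S\cap C_i$. That is, at least half of this set has height at least $h_i$, and at least half has height at most $h_i$. If $h_i\le h_{i+1}$, then at least a quarter of $(S\cap C_i)\times(S\cap C_{i+1})$ is bad, contrary to \eqref{eq:few}. So $h_1>h_2>\dots>h_n$. In particular $n\le k$, and $|J|\le k+1$.

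For $1<i<n$, call a point of $S\cap C_i$ {\em regular} if its height lies strictly between $h_{i+1}$ and $h_{i-1}$. Any other point of $S\cap C_i$ forms a bad pair with at least half of $S\cap C_{i-1}$ or with at least half of $S\cap C_{i+1}$. By \eqref{eq:few}, the points of $S\cap C_i$ that are not regular have measure $o(1)$.

The classes are the non-empty sets consisting of all regular points of $S$ of a given height, for $S\in\{X,Y\}$. Then (ii) holds. As $X$ is an upper set, at most one height occurs in both $X$ and $Y$, so there are at most $k+1$ classes. Finally, let $a\in S\cap C_i$ and $b\in S\cap C_j$ be regular, with $j\ge i+2$. Then $h(a)>h_{i+1}\ge h_{j-1}>h(b)$. Hence every class lies within two consecutive cells, which gives (i).\claimend

\claim{C} There are an upper set $X$ and an interval $J=[u^-,u^+]$, balanced for $X$, such that $z(u^-)=-\omega$ and $z(u^+)=\omega$.

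\claimproof{C} For $0\le\ell\le k$, let $z_\ell$ be the averaged bias of the set of points of height greater than $\ell$. Then $z_0=\frac12$ and $z_k=-\frac12$. Let $\ell\ge1$ be the least index with $\liminf_{u\to\infty}z_\ell(u)<-\omega$, and choose $v\ge u_*$ with $z_\ell(v)<-\omega$.

Let $X$ consist of all points of height greater than $\ell$, together with the points of height $\ell$ that come after $v$. This is an upper set. Its averaged bias satisfies $z(v)<-\omega$, and $z(u)-z_{\ell-1}(u)\to0$ as $u\to\infty$. So $z\ge-2\omega$ for all large $u$. If $z<\omega$ on all of $[v,\infty)$, then there are arbitrarily long balanced intervals, contrary to Claim~B. Let $u^+$ be the first time after $v$ with $z=\omega$, and let $u^-$ be the last time before $u^+$ with $z=-\omega$. Then $|z|\le\omega$ on $J$, and $|J|\ge1$ by \eqref{eq:slow}.\claimend

Fix $X$ and $J$ as in Claim~C, and take the classes given by Claim~B. For $-M^2\le i<M^2$, let $u_i^+$ be the first time in $J$ with $z=(i+1)\Delta$, and let $u_i^-$ be the last time before $u_i^+$ with $z=i\Delta$. The intervals $J_i=[u_i^-,u_i^+]\subseteq J$ have disjoint interiors, and $i\Delta\le z\le(i+1)\Delta$ on $J_i$. By \eqref{eq:slow}, $|J_i|=\Omega(\delta^{-1/2})$. Let $K_i$ be the number of classes that meet $J_i^\circ=[u_i^-+M,u_i^+-M]$, and put
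\[
Q_i=\delta+\Delta^2\max\{i^2,(i+1)^2\},\qquad\gamma_M=e^{-2/M}(1-e^{-2M}).
\]

\claim{D} $K_i\ge(\gamma_M-o(1))\,\Delta/Q_i^2$.

\claimproof{D} Put $T=|J_i|$ and $A=\int_{J_i}(\nu_X+\nu_Y)\,du$. We bound $A$ from both sides.

We have $\int_{J_i}g\,du=\Delta/2>0$. Together with \eqref{eq:slow} this gives
\[
\int_{J_i}|g|\,du\le2\int_{J_i}\max\{g,0\}\,du=O(\delta T).
\]
Also $y^2=z^2+g(2z+g)$, and $2z+g=o(1)$ by Claim~A. Integrating \eqref{eq:main} over $J_i$ and using $\delta\le Q_i$, we obtain
\begin{equation}\label{eq:Aup}
A\le RT-\frac\Delta2\qquad\text{for some }R=(1+o(1))Q_i .
\end{equation}

Now let $a<b$ be points of $J_i^\circ$ in the same class. They form a bad pair. By \eqref{eq:nu}, this pair is counted in $A$ with weight
\[
\int_b^{u_i^+}2e^{a+b-2u}\,du=e^{a-b}\big(1-e^{-2(u_i^+-b)}\big)\ge\gamma_M .
\]
By Claim~B(ii), the classes cover a subset of $J_i^\circ$ of measure $(1-o(1))T$. So, by the Cauchy--Schwarz inequality,
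\begin{equation}\label{eq:Alow}
A\ge(\gamma_M-o(1))\frac{T^2}{2K_i}>0 .
\end{equation}
From \eqref{eq:Aup} and \eqref{eq:Alow},
\[
K_i\ge(\gamma_M-o(1))\frac{T^2}{2RT-\Delta}\ge(\gamma_M-o(1))\frac\Delta{R^2},
\]
where the last step uses $(RT-\Delta)^2\ge0$.\claimend

By Claim~B(i), no class meets two of the intervals $J_i^\circ$. Hence
\[
k+1\ge\sum_iK_i\ge(\gamma_M-o(1))\,\delta^{-3/2}\cdot\frac2M\sum_{i=1}^{M^2}\frac1{(1+i^2/M^2)^2}.
\]
As $M\to\infty$, we have $\gamma_M\to1$, and the last factor (the sum multiplied by $2/M$) tends to $\pi/2$ by \eqref{eq:int}. So for every $\eps\in(0,1)$ and all sufficiently small $\delta$, the inequality $p(k)>\frac38-\frac\delta2$ implies that
\[
k+1\ge(1-\eps)\frac\pi{2\delta^{3/2}} .
\]
For $\delta=(1-\eps)(\frac\pi{2k})^{2/3}$ this says that $k+1\ge(1-\eps)^{-1/2}k$, which is false for large $k$. Thus $p(k)\le\frac38-\frac{1-\eps}2(\frac\pi{2k})^{2/3}$ for all large $k$.
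\end{proof}

\begin{corollary}
We have $p(k)=\frac38-(\frac12+o(1))(\frac\pi{2k})^{2/3}$. In particular, $\lim_{k\to\infty}p(k)=p(\infty)$.
\end{corollary}

Our methods do not give the exact value of $p(k)$ for any finite $k\ge4$. For the first case, Peng and Timmons \cite{PT} showed that $\frac3{16}+\frac1{584064}\le p(4)\le\frac14$.

\begin{openProblem}
Determine $p(4)$. What is the least $k$ with $p(k)>\frac14$?
\end{openProblem}

\appendix
\section*{Appendix}

The counterexamples to Erd\H{o}s's conjecture in \cite{DR,PT} are stated for $4\le k\le16$ and $k\ge162$. A drift over nine blocks covers the remaining values.

\medskip
\noindent{\bf Theorem A} {\em We have $p(17)\ge\frac14$. Hence $p(k)>\frac14(1-\frac1k)$ for all $k\ge17$.}

\begin{proof}
For $n\in\mathbb Z$, let block $n$ be $(2^n,2^{n+1}]$. Write $n=9j+i$ with $0\le i\le8$, and say that this block belongs to phase $j$. A point of block $n$ is high with probability $\xi_i=(i+3)/11$, and then has height $17-i$. Otherwise it is low and has height $8-i$. Since $\xi_8=1$, this defines a scheme $\mu$ with heights in $[17]$.

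For $0\le i\le9$, let $x_i$ be the probability that a uniformly random point of $(0,2^{9j+i}]$ is a high point of phase $j$. Then $x_0=0$ and $x_{i+1}=(x_i+\xi_i)/2$, so $x_i=(i+1-2^{-i})/11$.

Let $a_i$ be the probability that $H_r\le H_s$ when $r$ is uniformly random in $(0,2^n]$ and $s$ is in block $n$. Such a pair is of type (i) or (ii) from the proof of Lemma~\ref{lem:drift}. Hence
\[
a_i\le\xi_i(1-x_i)+(1-\xi_i)2^{-i}(1-x_9)\le\frac{(i+3)(10-i)+11.1\cdot2^{-i}}{121}.
\]
If both $r$ and $s$ are in block $n$, then the probability that $H_r\le H_s$ is $b_i=1-\xi_i(1-\xi_i)>\frac12$. Therefore
\[
121(2a_i+b_i-1)\le(i+3)(12-i)+22.2\cdot2^{-i}.
\]
For $i=0,\dots,8$ the product $(i+3)(12-i)$ equals $36,44,50,54,56,56,54,50,44$. So the right-hand side is at most $58.2<121/2$, and $2a_i+b_i\le\frac32$.

Let $F(t)=N_\mu(t)-t^2/4$. For $0\le\lambda\le1$,
\begin{align*}
F\big((1+\lambda)2^n\big)-F(2^n)&=4^n\Big(\lambda\big(a_i-\tfrac12\big)+\tfrac{\lambda^2}2\big(b_i-\tfrac12\big)\Big)\\
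&\le\frac{4^n\lambda}2\Big(2a_i+b_i-\frac32\Big)\le0 .
\end{align*}
As $F(t)\to0$ when $t\to0$, it follows that $N_\mu(t)\le t^2/4$ for all $t$. Lemma~\ref{lem:round} now gives $p(17)\ge\frac14$.
\end{proof}

\end{document}
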